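\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LK}{\mathbf{LK}^{\ll}}
\newcommand{\Prin}{\mathit{Prin}}
\newcommand{\Iso}{\mathit{Iso}}
\newcommand{\RIdl}{\mathit{RIdl}}
\newcommand{\Bas}{\mathit{Bas}}

\begin{document}

\title{Sierpi\'nski homotopies for open localic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every open localic groupoid $\G$ and every locale $X$, the principal $\G$-bundles over $X$ and the Sierpi\'nski homotopies between them form a category. The homotopies are classified by a one-sided completion of $\G$, and a principal bundle in a presheaf topos is the same thing as a presheaf with values in this category.

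As an application, Henry and Townsend's classification of compact Hausdorff locales extends, homotopies included, to all locally compact locales. Openness cannot be omitted, and no larger class of locales closed under local homeomorphisms has a classifying groupoid.
\end{abstract}

\section{Introduction}

In \cite{HT} Henry and Townsend construct a localic groupoid $\G_{KH}$ and an equivalence
\[ \mathbf{KHaus}^{op}_X \simeq \Prin^{\Delta}_{\G_{KH}}(X), \]
natural in the locale $X$. The objects on the right are principal bundles over $X$. The morphisms are $\Si$-homotopies, that is, principal bundles over $\Si\times X$, where $\Si$ is the Sierpi\'nski locale. Part of the assertion is that the right hand side is a category at all, since for an arbitrary groupoid homotopies cannot be composed. For $\G_{KH}$, and for the groupoid that classifies discrete locales, they obtain the composition from an independent description of these locales in presheaf toposes (\cite{HTpre} in the compact Hausdorff case). Our aim is to show that the composition exists for every open groupoid, and to find how far the class of locales can be enlarged.

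Let $\G$ be any open localic groupoid. We prove that $\Prin^\Delta_\G(X)$ is always a category, and that its morphisms are classified by a localic category $\widehat\G$ which contains $\G$ densely as its groupoid of isomorphisms (Theorem \ref{category}). Moreover
\[ \Prin^\Delta_\G([\C,\E])\simeq[\C,\Prin^\Delta_\G(\E)] \]
for every small category $\C$ and Grothendieck topos $\E$ (Theorem \ref{presheaf}). We then give an open groupoid $\G_{LK}$ with
\[ \LK_X\simeq \Prin^\Delta_{\G_{LK}}(X), \]
where the objects of $\LK_X$ are all the locally compact locales over $X$, and the morphisms are the maps between their frames that preserve joins and the way below relation (Theorem \ref{LK}). This category contains $\mathbf{KHaus}_X^{op}$ through inverse images and the discrete locales through direct images, which accounts for the opposite variances of the two theorems in \cite{HT}.

Several earlier results are close to these. Manuell and Wrigley \cite{MW} obtain a classifying groupoid for compact Hausdorff locales independently, and also treat bundles with logical structure. Townsend \cite{Tow} shows that locally compact locales and locale maps have a classifying localic category. He notes that $\Si$-homotopies cannot recover all locale maps; Theorem \ref{LK} says what they do recover. Its computation over $\Si$ is close to Niefield's description of exponentiable locales over a finite poset \cite{Nie}. For presheaf toposes, necessary conditions for local compactness are given in \cite{AKW}, and we obtain a complete description. For \'etale-complete groupoids, homotopies are geometric transformations (by \cite{Bunge}) and the completion is due to Moerdijk \cite{Moer}. That approach uses the topos of equivariant sheaves, which for a general open groupoid loses information: it is trivial for the group $\mathbb R$. One-sided completions are classical for groups, and Chen \cite{Chen} uses metric versions for open topological groupoids.

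The method is to treat a principal bundle like a uniform space. An open at the initial end of a homotopy can be extended along it with an arbitrarily small error, and this is enough to compose homotopies. A homotopy out of a trivial bundle turns out to be a Cauchy filter, which gives $\widehat\G$. That invertible homotopies are isomorphisms then follows by intersecting two dense sublocales, as in the closed subgroup theorem \cite{Joh}. For presheaf toposes we construct a cocycle on generic pairs of filters and extend it to all pairs, borrowing the idea of Weil's group chunk theorem \cite{Weil}.

The last section shows that the hypotheses are needed. There is a finite groupoid whose homotopies cannot be composed, and a class of locales that has a classifying groupoid and is closed under local homeomorphisms must consist of locally compact locales (Theorem \ref{largest}). We do not characterise all the groupoids whose homotopies compose.

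\section{Background and preliminary material}

\subsection{Locales}
All toposes are Grothendieck toposes, and all proofs are constructive; Part C of \cite{Elephant} contains the locale theory that we use. A statement about locales over $X$ can therefore be proved inside $Sh(X)$, where $X$ becomes $1$, and the proof is then valid inside any topos.

A \emph{point} of a locale $Z$ is a map $T\to Z$ from an arbitrary locale. Equivalently it is a global point of the pullback $Z_T$ in $Sh(T)$; we usually drop the subscript. After such a change of base we call the opens that come from $Z$ \emph{old}. They form a base, and a point is the same thing as a filter of old opens that is completely prime for old joins. We write $\sqsubseteq$ for the specialisation order.

A locale $Z$ is \emph{overt} if $!:Z\to1$ is open. An open $U$ of $Z$ is then \emph{positive} if $U\to 1$ is a surjection. This truth value, $Pos(U)$, is stable under change of base, and every open is a join of positive opens. Two opens \emph{meet} if their intersection is positive. To \emph{choose} a point of a positive open is to change base along an open surjection. Open surjections are pullback stable effective descent morphisms \cite{JT}. So equations and membership of opens can be checked after a choice, and a point that does not depend on the choice descends. Images of opens under open maps are described by existential quantifiers in the same sense, and they commute with pullback.

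A map $k:Z'\to Z$ is \emph{strongly dense} if $k^*U\leq k^*!^*\omega$ implies $U\leq{!^*\omega}$, for all opens $U$ and truth values $\omega$ (see \cite{Joh}). If $Z'$ is overt, this says that $U\leq{!^*Pos(k^*U)}$ for all $U$ in a base. In that case $Z$ is overt and $Pos(U)=Pos(k^*U)$. Conversely, a strongly dense sublocale of an overt locale is overt. A sublocale is strongly dense exactly when its nucleus fixes every $!^*\omega$, so intersections of strongly dense sublocales are strongly dense. We need the following standard source of overt locales.

\begin{proposition}\label{generic}
Let $\PP$ be an inhabited preorder. Suppose given a family of elements $a_i$ and lower sets $D_i$, with $D_i$ dense below $a_i$: every $a\leq a_i$ lies above an element of $D_i$. Let $Y$ be the locale of filters $p$ on $\PP$ such that, for each $i$, if $a_i\in p$ then $p$ contains an element of $D_i$. Then $Y$ is overt and each open $\{p\mid a\in p\}$ is positive.
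\end{proposition}
\begin{proof}
The opens of the locale of all filters are the lower sets of $\PP$. This locale is overt, and the positive opens are the inhabited lower sets. The opens of $Y$ are the lower sets $J$ such that $a\leq a_i$ and $D_i\cap{\downarrow}a\subseteq J$ together imply $a\in J$. By density, $\{a\mid\omega\}$ is of this kind for each truth value $\omega$. So $Y$ is strongly dense.
\end{proof}

For example, if $L$ is an inhabited set then the locale of surjections $\N\to L$ is overt, and the surjections extending a given finite sequence form a positive open.

\subsection{Principal bundles}
Let $\G=(s,t:G_1\rightrightarrows G_0)$ be a localic groupoid. Principal bundles are as in \cite{HT}, so the projection $P\to X$ is an effective descent morphism, but we let $\G$ act on the right. A \emph{torsor} is a principal bundle over $1$. A point $u$ of $G_0$ also denotes the trivial bundle $t^{-1}(u)$, and a point $p$ of $P$ is then an isomorphism $s(p)\to P$. Thus $pg$ is defined when $t(g)=s(p)$, and two points over the same point of $X$ have a \emph{quotient} $p^{-1}q:s(q)\to s(p)$ in $G_1$. We use four facts that hold for every $\G$.

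\begin{itemize}
\item[(P1)] $X\mapsto\Prin_\G(X)$ is a stack for effective descent morphisms. Let $Y\to X$ be such a morphism and let $\gamma:Y\times_XY\to G_1$ be a \emph{cocycle}, meaning that $\gamma(y,y')\gamma(y',y'')=\gamma(y,y'')$. Then there are a principal bundle $P$ and a map $\iota:Y\to P$ over $X$ with $\iota(y)^{-1}\iota(y')=\gamma(y,y')$. The pair $(P,\iota)$ is unique up to unique isomorphism \cite[\S\S2--3]{HT}. In particular, a map between principal bundles over $X$ that preserves quotients is an isomorphism.
\item[(P2)] Isomorphisms between pullbacks of two bundles $P,P'$ over $X$ are classified by a locale $\Iso(P,P')$ over $X$. Indeed, over $P\times_XP'$ they are classified by a pullback of $G_1$, and this descends.
\item[(P3)] Let $M$ be a stack of groupoids and $C\in M(G_0)$. Suppose that every object of $M$ becomes a pullback of $C$ after change of base along an effective descent morphism, and that the triples $(u,v,u^*C\cong v^*C)$ are classified by a locale $G_1$. Then $G_1\rightrightarrows G_0$ is a groupoid $\G$ and $M\simeq\Prin_\G$ \cite[Proposition 4.2]{HT}.
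\item[(P4)] Parallel arrows $g\sqsubseteq g'$ of a localic groupoid are equal, because $g'=gg^{-1}g'\sqsubseteq gg'^{-1}g'=g$.
\end{itemize}

From here to the end of Section \ref{sec:presheaf} we assume that $\G$ is \emph{open}, that is, that $s$ and $t$ are open maps. A principal bundle $P\to X$ is then an open surjection, because its pullback along itself is open and openness descends \cite[Proposition 3.6]{HT}. The multiplication and the action are open maps too, so we can form the products $WW'$ and $UW$ of opens $W,W'$ of $G_1$ and $U$ of $P$. We write $U^{-1}V\leq W$ if $p^{-1}q\in W$ whenever $p\in U$ and $q\in V$ lie over the same point of $X$.

An \emph{entourage} is an open $N=N^{-1}$ of $G_1$ such that $g\in N$ implies $1_{s(g)}\in N$. We write $u\in N$ for $1_u\in N$, and $P|N$ for the open $\{p\mid s(p)\in N\}$. An open $U$ is \emph{$N$-small} if $U^{-1}U\leq N$. The following facts hold for each $k\geq1$.

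\begin{itemize}
\item[(E1)] Every open containing $1_u$ contains $N^k$ for some entourage $N\ni u$.
\item[(E2)] $P|N$ is the join of the $N$-small opens, and $U\leq UN$ if $U\leq P|N$.
\item[(E3)] In a torsor, if an $N$-small open $U$ meets $V$ then $U\leq VN$.
\item[(E4)] The open $\{(p,q)\mid p^{-1}q\in W\}$ is covered by rectangles $U\times V$ for which there are entourages $N,N'$ and an open $W'$ with
\[ U\leq P|N,\quad V\leq P|N',\quad U^{-1}V\leq W',\quad N^jW'N'^j\leq W\ \ (0\leq j\leq k).\]
\end{itemize}
For (E3), choose $r\in U\wedge V$ and write $p\in U$ as $r(r^{-1}p)$. The others follow from the continuity of products and quotients. After a change of base, the entourages in (E1) and the small opens in (E2), for old $N$, can be taken to be old.

\subsection{Locales over $\Si_n$}
The opens of the locale $\Si_n$ are the increasing sequences $\omega_0\leq\dots\leq\omega_n$ of truth values, and $\Si=\Si_1$. A locale $Y$ over $\Si_n$ is partitioned into locally closed fibres $Y_0,\dots,Y_n$, so we can identify an open $U$ with its sequence of traces $(U_0,\dots,U_n)$. Maps $z_i:Y_i\to Z$ therefore come from at most one map $Y\to Z$, and they do so exactly when $(z_i^*W)_i$ is an open for every $W$ in a subbase of $Z$. The map $Y\to\Si_n$ is open if and only if the fibres are overt and every open $U$ satisfies
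\begin{equation}\label{D}
U_i\text{ positive}\ \Longrightarrow\ U_{i+1}\text{ positive}.
\end{equation}
The image of $U$ is then $(Pos(U_i))_i$. Recall also Artin gluing: if $\phi:\Op Y_1\to\Op Y_0$ preserves finite meets, then the pairs with $U_0\leq\phi(U_1)$ are the opens of a locale over $\Si$, and every locale over $\Si$ has this form.

A \emph{homotopy} from $A$ to $B$ is a principal bundle $Q$ over $\Si\times X$ with isomorphisms $Q_0\cong A$ and $Q_1\cong B$. Between two homotopies there is at most one isomorphism respecting the ends, and we identify isomorphic homotopies. By (P1), homotopies descend along open surjections.

Following \cite{HT}, $\Prin^\Delta_\G(X)$ is the simplicial groupoid $[n]\mapsto\Prin_\G(\Si_n\times X)$. We say that it \emph{is} a category $\mathcal D$ if it is equivalent to the nerve which sends $[n]$ to the groupoid of functors $[n]\to\mathcal D$ and natural isomorphisms. The same definition, read inside a topos $\E$, gives $\Prin^\Delta_\G(\E)$.

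\section{Composing homotopies}

We begin by extending opens along a homotopy.

\begin{proposition}\label{extend}
Let $Q$ be a principal bundle over $\Si$, $N$ an entourage and $U\leq Q_0|N$. Let $U^N$ be the join of the $N$-small opens $O$ of $Q$ such that $O_0$ is positive and $O_0\leq U$. Then $(U^N)_0=U$ and $U^N\leq Q|N$. If also $V\leq Q_0|N'$ and $U^{-1}V\leq W$, then $(U^N)^{-1}V^{N'}\leq NWN'$.
\end{proposition}
\begin{proof}
The first two claims follow from (E2). For the third, let $O$ and $O'$ occur in the joins defining $U^N$ and $V^{N'}$. The open
\[ R=\{(r,r')\in O\times_\Si O'\mid r^{-1}r'\in W\} \]
has the positive trace $R_0=O_0\times O'_0$. By (\ref{D}), $R\to\Si$ is an open surjection. Given $o\in O$ and $o'\in O'$ over the same point of $\Si$, choose $(r,r')\in R$ over that point. Then $o^{-1}o'=(o^{-1}r)(r^{-1}r')(r'^{-1}o')\in NWN'$.
\end{proof}

\begin{proposition}\label{segal}
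Restriction to the edges $\{i-1,i\}$ is an equivalence from $\Prin_\G(\Si_n\times X)$ to the groupoid of strings $A_0\to\dots\to A_n$ of homotopies over $X$.
\end{proposition}
\begin{proof}
We may assume $X=1$. The locale $\Si_n$ is the colimit of its edges glued along the vertices. So a section of $\Iso(P,P')\to\Si_n$ is the same as a family of sections over the edges which agree at the vertices. Hence restriction is full and faithful.

Now let $Q^i:A_{i-1}\to A_i$ be homotopies, for $1\leq i\leq n$. Let $Y$ be the locale over $\Si_n$ whose opens are the sequences $(U_0,\dots,U_n)$ with each $(U_{i-1},U_i)$ open in $Q^i$. Any open of $Q^i$ extends to such a sequence, by $0$ on the left and $\top$ on the right, and the restriction of $Y$ to the $i$th edge is $Q^i$. By (\ref{D}), $Y\to\Si_n$ is an open surjection.

We claim that the quotient maps $A_i\times A_i\to G_1$ come from a map $\gamma:Y\times_{\Si_n}Y\to G_1$. Fix an open $W$ of $G_1$, and let $R_i\leq A_i\times A_i$ be its inverse image. Cover $R_i$ by rectangles $U_i\times V_i$ as in (E4), with $k=n$. For each such rectangle put $U_j=V_j=0$ for $j<i$. For $j\geq i$ put
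\[ U_{j+1}=(U_j^N)_1,\qquad V_{j+1}=(V_j^{N'})_1, \]
computed in $Q^{j+1}$. By Proposition \ref{extend}, $U=(U_j)_j$ and $V=(V_j)_j$ are opens of $Y$, and $U_j^{-1}V_j\leq N^{j-i}W'N'^{j-i}\leq W$ for $j\geq i$. So $(R_j)_j$ is the join of all the opens $U\times_{\Si_n}V$ obtained in this way. This proves the claim.

The map $\gamma$ is a cocycle, because it is one on each fibre. By (P1) it gives a principal bundle $P$ over $\Si_n$ and a map $Y\to P$. Over the $i$th edge this map preserves quotients, so it is an isomorphism from $Q^i$ to the restriction of $P$. These isomorphisms agree at the vertices.
\end{proof}

Two homotopies can now be composed: fill them in to a bundle over $\Si_2\times X$ and restrict to the edge $\{0,2\}$. The case $n=3$ gives associativity. Pulling a homotopy back along the two degeneracies $\Si_2\to\Si$ shows that the constant homotopies are identities. We therefore have a category $\Ht(X)$ of principal bundles and homotopies, pseudo-functorial in $X$.

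An isomorphism of bundles $\theta:A\to B$ gives a morphism $[\theta]$ of $\Ht(X)$, namely the constant homotopy on $B$ with its initial end identified with $A$ by $\theta$. Composing with $[\theta]$ just changes the identification of an end. The functor $\theta\mapsto[\theta]$ is faithful. Indeed, an isomorphism of homotopies $[\theta]\cong[\theta']$ is a map from $\Si$ to the group $\Iso(B,B)$ with values $\theta'\theta^{-1}$ and $1$, and these are equal by (P4). We write $\theta$ for $[\theta]$ from now on.

Proposition \ref{segal} thus identifies $\Prin_\G(\Si_n\times X)$, naturally in $[n]$, with the groupoid of functors $[n]\to\Ht(X)$ and those natural transformations whose components are isomorphisms of bundles. To conclude that $\Prin^\Delta_\G(X)$ is the category $\Ht(X)$, it remains to show that every invertible homotopy is an isomorphism of bundles.

\section{The completion of an open groupoid}

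\begin{definition}
Let $B$ be a torsor. A \emph{Cauchy point} of $B$ is a point $u$ of $G_0$ together with a filter $F$ of opens of $B$ such that:
\begin{itemize}
\item[(C1)] every $V\in F$ is positive;
\item[(C2)] for each entourage $N\ni u$, $F$ contains an $N$-small open;
\item[(C3)] for each $V\in F$ there are $V'\in F$ and an entourage $N\ni u$ with $V'N\leq V$.
\end{itemize}
This is a propositional geometric theory. We write $\widehat B$ for the locale that it presents.
\end{definition}

At a stage $T$, the members of $F$ and the entourages in these conditions are old.

\begin{proposition}\label{represent}
Maps $T\to\widehat B$ correspond, naturally in $T$, to pairs consisting of a map $u:T\to G_0$ and a homotopy $u\to B_T$. In particular the formation of $\widehat B$ commutes with change of base.
\end{proposition}
\begin{proof}
Work in $Sh(T)$. A homotopy $u\to B$ is a principal bundle $Q$ over $\Si$, with $Q_1=B$, together with a global point $e$ of $Q_0$ such that $s(e)=u$. Say that a Cauchy point $(u,F)$ \emph{converges} to $e$ if for every open $O\ni e$ of $Q$ there is a $V\in F$ with $V\leq O_1$. It is enough to check this on a base, so convergence is preserved by further change of base. We show that convergence is a bijection between Cauchy points and homotopies.

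\emph{Each Cauchy point converges in exactly one homotopy.} Glue $Y_0=1$ to $Y_1=B$ by letting $(\omega,U)$ be open when $\omega$ implies that $V\leq U$ for some $V\in F$. By (C1) and (\ref{D}), $Y\to\Si$ is an open surjection. Define $\gamma$ on $Y\times_\Si Y$ to be $1_u$ over $0$ and the quotient map over $1$. To see that this is a map, let $W$ be an old open of $G_1$. If $1_u\in W$, then by (E1) and (C2) some $V\in F$ has $V^{-1}V\leq W$. So the pair of inverse images of $W$ is the join of its part over $1$ and of the squares of the opens $(\top,V)$, taken over those $V\in F$ for which $V^{-1}V\leq W$ and $1_u\in W$. It is therefore open, and $\gamma$ is a cocycle.

For any homotopy $(Q,e)$, the statement that $F$ converges to $e$ says precisely that $e:Y_0\to Q_0$ and $Id:Y_1\to Q_1$ come from a map $Y\to Q$. Such a map carries $\gamma$ to the quotient map. Existence and uniqueness of $(Q,e)$ now follow from (P1).

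\emph{In each homotopy some Cauchy point converges.} Let $F$ consist of the old opens $V$ for which there are an old entourage $N\ni u$, an old open $V'$ and an open $O\ni e$ of $Q$ with
\[ O_1\leq V'\qquad\text{and}\qquad V'N\leq V. \]
This is a filter. Shrinking $O$ into $Q|N$ gives $O_1\leq V$, so (C1) follows from (\ref{D}). For (C3), take an old entourage $N'\ni u$ with $N'^2\leq N$. Then $V'N'\in F$ and $(V'N')N'\leq V$.

To prove (C2) and convergence, let an old entourage $N\ni u$ and an open $O\ni e$ be given. By continuity of the action, there are an old entourage $N'\ni u$ and an $N'$-small open $O'\ni e$ with $N'^5\leq N$ and $O'N'^3\leq O$. By (\ref{D}), $O'_1$ is positive, so by (E2) it meets an old $N'$-small open $V''$. By (E3), $O'_1\leq V''N'$ and $V''\leq O'_1N'$. Hence $V=V''N'^2$ belongs to $F$. It is $N'^5$-small, and $V\leq O'_1N'^3\leq O_1$.

\emph{At most one Cauchy point converges.} Suppose that $F$ and $F'$ both converge to $e$, and let $V\in F$. Take $V'\in F$ and an old entourage $N\ni u$ with $V'N^2\leq V$, and take an $N$-small open $O\ni e$. By convergence and (C2) there are $V_1\in F$ with $V_1\leq V'\wedge O_1$, and an $N$-small $V_2\in F'$ with $V_2\leq O_1$. Since $V_1$ is positive, (E3) gives $V_2\leq O_1\leq V'N$ in $B_T$. Since $V_2$ is positive, the old opens $V_2$ and $V'N$ meet. This is an old statement, so (E3) applies in the original topos and gives the old inequality $V_2\leq V'N^2\leq V$. Thus $V\in F'$. By symmetry $F=F'$.
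\end{proof}

A point $b$ of $B$ is an isomorphism $s(b)\to B$, and so gives a point of $\widehat B$.

\begin{proposition}\label{dense}
The map $B\to\widehat B$ is a strongly dense inclusion.
\end{proposition}
\begin{proof}
The pair $(s(b),\{V\mid b\in V\})$ is a Cauchy point, and it converges to $(0,b)$ in the constant homotopy $\Si\times B$. So it is the image of $b$. The open $\{V\in F\}$ of $\widehat B$ therefore pulls back to $V$, and the map is an inclusion.

The opens $H=\{V\in F,\ u\in O\}$, with $O$ open in $G_0$, form a base of $\widehat B$. The trace of $H$ on $B$ is $V\wedge s^{-1}O$. If $(u,F)\in H$, then (C2) for the entourage $s^{-1}O\wedge t^{-1}O$ shows that this trace belongs to $F$. It is then positive by (C1), as required.
\end{proof}

\begin{theorem}\label{category}
Let $\G$ be an open localic groupoid.

(i) For every locale $X$, $\Prin^\Delta_\G(X)$ is a category, namely $\Ht(X)$.

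(ii) There is a localic category $\widehat\G$ with locale of objects $G_0$, whose arrows $u\to v$ are the homotopies between the trivial bundles $u$ and $v$. Its invertible arrows are exactly the arrows of $\G$. The map $G_1\to\widehat G_1$ is an inclusion, and is strongly dense over $G_0$ with respect to the target maps.
\end{theorem}
\begin{proof}
(i) We may assume $X=1$. Let $f:A\to B$ be invertible in $\Ht(1)$. By Proposition \ref{represent}, composition with $f$ is an isomorphism $\widehat A\cong\widehat B$. By Proposition \ref{dense}, both $A$ and the inverse image of $B$ are strongly dense in $\widehat A$. Their intersection is strongly dense too, and hence overt and positive. Choose a point $a$ in it. Then $b=fa$ is a point of $B$, and $f=ba^{-1}$ is an isomorphism of bundles. By the faithfulness of $\theta\mapsto[\theta]$, the isomorphism $ba^{-1}$ does not depend on the choice. So it descends to an isomorphism $\theta:A\to B$, and $f=[\theta]$ because homotopies descend. By the end of the previous section, this proves (i).

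(ii) Let $\widehat G_1$ be the completion, in $Sh(G_0)$, of the torsor $t:G_1\to G_0$. By Proposition \ref{represent} it classifies the triples $(u,v,f:u\to v)$. Composition in $\Ht$ is natural, so the Yoneda lemma makes $\widehat G_1\rightrightarrows G_0$ a localic category. The remaining claims follow from (i) and Proposition \ref{dense}.
\end{proof}

\begin{remark}
By descent, a homotopy $f:A\to B$ over $X$ is the same as an equivariant map $B\times_XA\to\widehat G_1$, namely $(q,p)\mapsto q^{-1}fp$. So $\Prin^\Delta_\G(X)$ is the category $\Prin_{\widehat\G}(X)$ in the sense of \cite{Tow}. If $\G$ is a group, $\widehat\G$ is its completion for a one-sided uniformity. For the permutations of $\N$ it is the monoid of injections.
\end{remark}

\section{Principal bundles in presheaf toposes}\label{sec:presheaf}

We now replace $[n]$ by an arbitrary small category. New fibres then have to be constructed: for instance, the topos of functors on a filtered category has a point given by taking colimits. We do this by presenting torsors with a geometric theory. In the next definition, which can be read in any topos over the base, the opens of $G_1$ and their joins are old.

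\begin{definition}
A \emph{formal torsor} is an inhabited preorder $\PP$ with a relation $(a,b)\Vdash W$ between pairs of elements of $\PP$ and opens of $G_1$, such that:
\begin{itemize}
\item[(F1)] $\{W\mid(a,b)\Vdash W\}$ is a filter, which grows when $a$ and $b$ decrease;
\item[(F2)] if $(a,b)\Vdash\bigvee_kW_k$, then $(a',b')\Vdash W_k$ for some $k$, $a'\leq a$ and $b'\leq b$;
\item[(F3)] if $(a,b)\Vdash W$ then $(b,a)\Vdash W^{-1}$, and if also $(b,c)\Vdash W'$ then $(a,c)\Vdash WW'$.
\end{itemize}
A pair $(p,q)$ of filters on $\PP$ is \emph{generic} if the filter
\[ \gamma(p,q)=\{W\mid(a,b)\Vdash W\text{ for some }a\in p,\ b\in q\} \]
is a point of $G_1$. A filter $p$ is \emph{admissible} if, whenever $a\in p$ and $(a,b)\Vdash\bigvee_kW_k$, there are $k$, $a'\in p$ and $b'\leq b$ with $(a',b')\Vdash W_k$. We write $Y(\PP)$ for the locale of admissible filters.
\end{definition}

\begin{proposition}\label{formal}
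The locale $Y(\PP)$ is overt and positive, and there is a unique cocycle on it which agrees with $\gamma$ on generic pairs. So $\PP$ determines a torsor, and this construction commutes with change of base.
\end{proposition}
\begin{proof}
The first claim follows from (F2) and Proposition \ref{generic}. Now let $p$ be admissible. The pair $(p,q)$ is generic exactly when the following holds: whenever $a\in p$, $(a,b)\Vdash\bigvee_kW_k$ and $b\in q$, the filter $q$ contains an element of
\[ \{b'\mid (a',b')\Vdash W_k\text{ for some $k$ and some }a'\in p\}. \]
This lower set is dense below $b$, by the admissibility of $p$. So, given finitely many admissible $p_i$, Proposition \ref{generic} lets us choose an admissible $q$ with every $(p_i,q)$ generic.

Let $(p,q)$ be generic. By (F3), so is $(q,p)$, and $\gamma(q,p)=\gamma(p,q)^{-1}$. If $(a,b)\Vdash t^{-1}O$, then (F3) and $(b,b')\Vdash\top$ give $(a,b')\Vdash t^{-1}O$ for every $b'$. Hence the target of $\gamma(p,q)$ depends only on $p$, and its source only on $q$.

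Suppose that $(p,q)$, $(q,r)$ and $(p,r)$ are all generic. Any open containing $\gamma(p,q)\gamma(q,r)$ contains some $WW'$ with $\gamma(p,q)\in W$ and $\gamma(q,r)\in W'$. By (F3) it then contains $\gamma(p,r)$. The two arrows are parallel, so (P4) gives
\begin{equation}\label{triangle}
\gamma(p,q)\gamma(q,r)=\gamma(p,r).
\end{equation}

For arbitrary admissible $p$ and $p'$, choose $q$ generic with both and put
\[ \bar\gamma(p,p')=\gamma(p,q)\gamma(q,p'). \]
Any cocycle extending $\gamma$ must be given by this formula. If $q'$ is a second choice, choose $r$ generic with each of $p,p',q,q'$. By (\ref{triangle}), both choices give $\gamma(p,r)\gamma(r,p')$. So $\bar\gamma$ descends to $Y(\PP)\times Y(\PP)$, and it extends $\gamma$ by (\ref{triangle}). The cocycle identity for $p,p',p''$ follows by choosing one $q$ that is generic with all three.
\end{proof}

We also need a version of Proposition \ref{extend} in which the error does not accumulate under composition. For an entourage $N$, let $\widehat N$ be the largest open of $\widehat G_1$ with trace $N$ on $G_1$; under change of base we keep this same open. For $h:A\to B$ in $\Ht(X)$ and an open $U$ of $A$, put
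\[ h(U,N)=\{q\in B\mid q^{-1}hp\in\widehat N\text{ for some }p\in U\}. \]
This is the image of an open under the open map $B\times_XA\to B$. So it is an open of $B$, and it commutes with change of base. Note that $Id(U,N)=UN$.

\begin{proposition}\label{uniform}
Let $h:A\to B$ and $g:B\to B'$ be homotopies between torsors.

(i) If $U^{-1}V\leq W$, then $h(U,N)^{-1}h(V,N')\leq NWN'$.

(ii) The pair $(h(U,N),(gh)(U,N))$ is an open of the bundle $Q$ that defines $g$.
\end{proposition}
\begin{proof}
(i) Let $q\in h(U,N)$ and $q'\in h(V,N')$, and choose witnesses $p\in U$ and $p'\in V$. Since $t$ is open,
\[ \{\beta\in\widehat B\mid q^{-1}\beta\in\widehat N,\text{ and }q'^{-1}\beta w\in\widehat{N'}\text{ for some }w\in W\} \]
is an open of $\widehat B$. It contains $hp$, with $w=p^{-1}p'$. By Proposition \ref{dense} we can therefore choose a point $r$ of $B$ in it, together with a witness $w\in W$. Then
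\[ q^{-1}q'=(q^{-1}r)\,w\,(q'^{-1}rw)^{-1}\in NWN'. \]

(ii) The pullback of $Q$ along $\wedge:\Si\times\Si\to\Si$ is a morphism $\Si\times B\to Q$ of $\Ht(\Si)$. It is the identity over $0$ and $g$ over $1$. Composing it with $h$ gives $k:\Si\times A\to Q$, and the open $k(\Si\times U,N)$ has the required traces.
\end{proof}

\begin{theorem}\label{presheaf}
For every open localic groupoid $\G$, topos $\E$ and small category $\C$ there is an equivalence of categories
\[ \Prin^\Delta_\G([\C,\E])\simeq[\C,\Prin^\Delta_\G(\E)]. \]
\end{theorem}
\begin{proof}
Take $\E$ as the base. A functor $[n]\to\C$ induces a geometric morphism $Sh(\Si_n)\simeq[[n],\E]\to[\C,\E]$. By pullback, a torsor $P$ in $[\C,\E]$ gives a torsor $P_c$ for each object $c$ and a homotopy $P_f$ for each arrow $f$. The case $n=2$ shows that these form a functor $\C\to\Ht(\E)$. We prove that this is an equivalence from the groupoid of torsors to the groupoid of functors and natural isomorphisms. Applying that to each $\C\times[n]$ gives the theorem.

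A global point of a locale $Z$ in $[\C,\E]$ is a subfunctor of $\Op Z$ satisfying geometric axioms, and these can be checked at each object. So it is a family of global points $z_c$ of the $Z_c$ such that, for each $f:c\to d$, the pair $(z_c,z_d)$ is a section of $Z_f\to\Si$. Taking $Z=\Iso(P,P')$ shows that our functor is full and faithful.

Now let $A:\C\to\Ht(\E)$ be a functor, and let $Q_f$ be the bundle that defines $A(f)$. Let $\PP(c)$ be the set of families $a=(a_f)$, indexed by the arrows $f:c\to d$, such that:
\begin{itemize}
\item each $a_f$ is an open of $A_d$, and $a_{Id}$ is positive;
\item $(a_f,a_{gf})$ is an open of $Q_g$ for every $g:d\to e$.
\end{itemize}
By (\ref{D}), every $a_f$ is positive. Order $\PP(c)$ pointwise, and let $(a,b)\Vdash W$ mean that $a_f^{-1}b_f\leq W$ for all $f$. The formula $(f\cdot a)_g=a_{gf}$ makes $\PP$ a functor whose transition maps preserve this structure. We claim that, in $A_c\times A_c$,
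\begin{equation}\label{cover}
\{(p,q)\mid p^{-1}q\in W\}=\bigvee\{a_{Id}\times b_{Id}\mid(a,b)\Vdash W\}.
\end{equation}
The right side is clearly contained in the left. Cover the left side by positive rectangles $U\times V$ as in (E4), with $k=1$, and put
\[ a_f=A(f)(U,N),\qquad b_f=A(f)(V,N'). \]
Then $U\leq a_{Id}$ and $V\leq b_{Id}$ by (E2). By Proposition \ref{uniform}, $a$ and $b$ belong to $\PP(c)$ and $(a,b)\Vdash W$. This proves (\ref{cover}).

It follows that $\PP(c)$ is a formal torsor. It contains the family with all entries $\top$. Condition (F1) is clear, and (F3) holds because each $b_f$ is positive. If $(a,b)\Vdash\bigvee_kW_k$, then by (\ref{cover}) the positive open $a_{Id}\times b_{Id}$ meets $a'_{Id}\times b'_{Id}$ for some $(a',b')\Vdash W_k$. So $a\wedge a'$ and $b\wedge b'$ verify (F2). The axioms are geometric, so $\PP$ is a formal torsor in $[\C,\E]$. Put $Y=Y(\PP)$, and let $Y\to P$ be the torsor given by Proposition \ref{formal}.

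For a point $p$ of $A_c$, let $\kappa_c(p)$ be the filter $\{a\in\PP(c)\mid p\in a_{Id}\}$. By (\ref{cover}), every pair $(\kappa_c(p),\kappa_c(q))$ is generic, and $\gamma$ sends it to $p^{-1}q$. The filter $\kappa_c(p)$ is also admissible. Indeed, let $p\in a_{Id}$ and $(a,b)\Vdash\bigvee_kW_k$, and choose $q\in b_{Id}$. By (\ref{cover}) there is some $(a',b')\Vdash W_k$ with $p\in a'_{Id}$ and $q\in b'_{Id}$, and we may replace $b'$ by $b\wedge b'$. We thus have maps $A_c\to Y_c\to P_c$ that preserve quotients. By (P1) they are isomorphisms $A_c\cong P_c$.

Finally let $f:c\to d$. The opens of $Y_f$ are generated by those of $\Si$ and by the basic opens attached to elements $a\in\PP(c)$ and $b\in\PP(d)$. Under $(\kappa_c,\kappa_d)$ the latter pull back to $(a_{Id},a_f)$ and $(0,b_{Id})$, which are opens of $Q_f$. So $\kappa_c$ and $\kappa_d$ come from a map $Q_f\to Y_f$. The composite $Q_f\to P_f$ preserves quotients, so it is an isomorphism, and it extends the isomorphisms at the two ends. Hence $A$ is isomorphic to the functor determined by $P$.
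\end{proof}

\section{Locally compact locales}

An \emph{abstract basis} is a set $D$ with a transitive relation $\prec$ such that each ${\downarrow}d=\{d'\mid d'\prec d\}$ is a rounded ideal. Here a \emph{rounded ideal} is a lower set $I$ in which every finite subset, possibly empty, lies $\prec$-below a single element of $I$. Let $\RIdl(D)$ be the locale of rounded ideals. Its formation commutes with change of base.

We recall from \cite{Vic} that the global points of $\RIdl(D)$ form a continuous dcpo, in which $I\ll J$ if and only if $I\subseteq{\downarrow}d$ for some $d\in J$. The opens of $\RIdl(D)$ are the Scott opens, and they correspond to the rounded upper subsets of $D$. Locales of this form are locally compact and closed under finite products, and the maps between them are the Scott continuous maps. By Hyland's theorem \cite{Hyl}, a locale $A$ is exponentiable if and only if it is locally compact, and then $\Si^A=\RIdl(\Op A,\ll)$. Locally compact locales form a stack \cite[\S6]{Tow}.

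It follows from \cite{Tow} that this stack has a classifying groupoid. We need one that is open.

\begin{proposition}\label{atlas}
There is an open localic groupoid $\G_{LK}$ such that $\Prin_{\G_{LK}}(X)$ is equivalent, naturally in $X$, to the groupoid of locally compact locales over $X$. The same holds with any topos in place of $Sh(X)$.
\end{proposition}
\begin{proof}
Let $G_0$ classify the abstract bases $(\N,\prec)$ for which $R=\RIdl(\N,\prec)$ is a distributive lattice under its specialisation order, with locale maps as operations. This locale exists: abstract bases on $\N$ are the models of a propositional geometric theory, and the operations, which are unique, are points of $R$ and $R^{R\times R}$ subject to equations and inequalities. A continuous dcpo is such a lattice exactly when it is a frame. So a point of $G_0$ is, up to unique isomorphism, a locally compact locale $A$ together with an abstract basis $(\N,\prec)$ and an isomorphism $\theta:\RIdl(\N,\prec)\cong\Si^A$. Let $C$ over $G_0$ be the generic such $A$.

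We shall show that, for any locally compact $A$, the pairs $(\prec,\theta)$ are classified by an overt positive locale $\Bas(A)$. Then (P3) applies with $G_1=\Bas(C)$, and the target map $G_1\to G_0$ is open. All the constructions involved commute with change of base, so the conclusion holds in any topos.

Put $L=\Op A$. Let $\Bas(A)$ be the locale of sequences $(\beta_n,K_n)$, where $\beta_n$ is a rounded ideal and $K_n$ is a rounded upper set of $(L,\ll)$, such that
\begin{equation}\label{basis}
u\ll v\iff u\in\beta_n\text{ and }v\in K_n\text{ for some }n.
\end{equation}
A pair $(\prec,\theta)$ gives such a sequence, with $\beta_n=\theta({\downarrow}n)$ and $K_n=\{v\mid n\in\theta^{-1}({\downarrow}v)\}$. The sequence determines the pair: $m\prec n$ if and only if $K_m\cap\beta_n$ is inhabited, and
\[ \theta(I)=\bigcup_{n\in I}\beta_n,\qquad \theta^{-1}(U)=\{n\mid K_n\cap U\text{ is inhabited}\}. \]

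Conversely, given a sequence, take these formulas as definitions. By (\ref{basis}), $m\prec n$ implies $\beta_m\subseteq\beta_n$ and $K_n\subseteq K_m$. So $\prec$ is transitive and $\theta^{-1}(U)$ is a lower set. Given finitely many $m\in\theta^{-1}(U)$, there are $u\ll v$ in $U$ with $u$ in all the $K_m$. The $n$ supplied by (\ref{basis}) lies in $\theta^{-1}(U)$ and above all the $m$. So $\theta^{-1}(U)$ is a rounded ideal. In particular ${\downarrow}n=\theta^{-1}(\beta_n)$ is one, and $(\N,\prec)$ is an abstract basis. Finally $\theta\theta^{-1}(U)=U$ by (\ref{basis}), and $\theta^{-1}\theta(I)=I$ by the definition of $\prec$.

A surjection $w:\N\to L$ gives a point of $\Bas(A)$, with $\beta_n=\{u\mid u\ll w_n\}$ and $K_n=\{v\mid w_n\ll v\}$. We claim that this map into $\Bas(A)$ is strongly dense. A basic open $H$ of $\Bas(A)$ prescribes finite subsets $E_n\subseteq\beta_n$ and $F_n\subseteq K_n$, for $n<k$. At any point of $H$ there are $w_n\in\beta_n$ with $u\ll w_n$ for all $u\in E_n$. By (\ref{basis}), $w_n\ll v$ for all $v\in F_n$. These are old statements, and they imply that every surjection extending $w_0,\dots,w_{k-1}$ is sent into $H$. So the inverse image of $H$ is positive, which proves the claim. The locale of surjections is overt and positive, and hence so is $\Bas(A)$.
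\end{proof}

Let $\LK_\E$ be the category of locally compact locales in $\E$, in which a morphism $A\to B$ is a map $\Op A\to\Op B$ that preserves all joins and the relation $\ll$. Such a morphism is in particular a locale map $\Si^A\to\Si^B$, and this defines its pullbacks. We write $\LK_X$ when $\E=Sh(X)$.

\begin{theorem}\label{LK}
Naturally in locales $X$,
\[ \LK_X\simeq\Prin^\Delta_{\G_{LK}}(X). \]
Moreover $\LK_{[\C,\E]}\simeq[\C,\LK_\E]$ for every topos $\E$ and small category $\C$.
\end{theorem}
\begin{proof}
By Theorems \ref{category} and \ref{presheaf}, it is enough to identify $\Ht(1)$ with $\LK_1$, constructively and compatibly with change of base.

Let $E$ be locally compact over $\Si_n$. Then $(\Op E,\ll)$ is an abstract basis in $Sh(\Si_n)$, that is, a string $D_0\to\dots\to D_n$ of abstract bases and $\prec$-preserving maps $h_{ij}$. Exponentials and $\RIdl$ commute with pullback, so $\Op E_i$ is the dcpo of rounded ideals of $D_i$. Define $f_{ij}:\Op E_i\to\Op E_j$ by
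\[ f_{ij}(I)=\bigcup_{d\in I}{\downarrow}h_{ij}(d). \]
These maps preserve directed joins and $\ll$, satisfy $f_{jk}f_{ij}=f_{ik}$, and commute with change of base. An open of the restriction of $E$ to the edge $\{i,j\}$ is a pair of rounded ideals $(I,J)$ with $h_{ij}(I)\subseteq J$. In other words, it is a pair of opens $(U,V)$ with $f_{ij}(U)\leq V$. Since opens are closed under finite joins, $f_{ij}$ preserves finite joins as well.

For $n=1$, this shows that a homotopy determines, and is determined by, a morphism $f_{01}$ of $\LK_1$. Constant homotopies give identities, and the case $n=2$ shows that composition is respected.

It remains to realise an arbitrary morphism $f:\Op A\to\Op B$. Let $E$ be the Artin gluing of $A$ and $B$ along the right adjoint of $f$. Its opens are the pairs with $f(U)\leq V$. On the other hand, $f:(\Op A,\ll)\to(\Op B,\ll)$ is an abstract basis in $Sh(\Si)$. Its poset of rounded ideals has these same pairs as global sections, and has $\Op B$ as its sections over the open point. So this poset is the frame of $E$ in $Sh(\Si)$. That frame is therefore continuous, and $E$ is a homotopy which gives back $f$.
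\end{proof}

\begin{remark}
The theorem of \cite{HT} is the compact Hausdorff part of this result. A locally compact $A$ is compact when $\Si\to\Si^A$ has a right adjoint. It has closed diagonal when there is a point $Z$ of $\Si^{A\times A}$ with $\Delta^*Z=0$ and $Z\vee\pi_1^*U=Z\vee\pi_2^*U$ for all $U$ in $\Si^A$. So the compact Hausdorff points of $G_0$ are classified by an invariant monomorphism $G_0'\to G_0$. The restriction of $\G_{LK}$ to $G'_0$ is an open groupoid that classifies compact Hausdorff locales.

If $E$ is compact Hausdorff over $\Si$, then $\ll$ is the well inside relation and $h_{01}$ is a lattice homomorphism, so $f_{01}$ preserves finite meets. Conversely, a homomorphism of compact regular frames preserves the well inside relation together with its witnesses, so the locale that it glues is compact regular over $\Si$. The homotopies are thus the frame homomorphisms, and we recover $\mathbf{KHaus}^{op}_X$. For discrete locales, the homotopy attached to a function is its direct image map on subsets.
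\end{remark}

\section{Sharpness}

We first check that openness cannot be omitted from Theorem \ref{category}.

\begin{example}
Let $G_0=\Si+\Si$ be mapped to $\Si_2$ by the edges $\{0,1\}$ and $\{1,2\}$, and let $\G$ be the kernel pair of this map. It is a finite groupoid. The two copies of $\Si$ give composable homotopies $0\to1\to2$. Suppose that there were a homotopy $Q$ from $0$ to $2$. The invariant map $Q\to G_0\to\Si_2$ would descend to the edge $\{0,2\}:\Si\to\Si_2$. So $Q\to\Si$ would factor through the pullback of $G_0$ along this edge, which is the monomorphism $1+1\to\Si$. As $Q\to\Si$ is a regular epimorphism, $1+1\to\Si$ would be an isomorphism, which is false. So $\Prin^\Delta_\G(1)$ is not a category.
\end{example}

We now turn to the class of locales. By a \emph{class of locales} $M$ we mean a family of full subcategories $M(X)$ of $\mathbf{Loc}/X$ that is stable under pullback. It \emph{has a classifying groupoid} if $M^{\cong}\simeq\Prin_\G$ for some localic groupoid $\G$, not necessarily open. It is \emph{closed under local homeomorphisms} if $E\in M(X)$ whenever $E\to A$ is a local homeomorphism and $A\in M(X)$. The next result is an analogue of Hyland's theorem in which only automorphisms, and not arbitrary maps, are assumed to be classified.

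\begin{theorem}\label{largest}
The locally compact locales form the largest class of locales that has a classifying groupoid and is closed under local homeomorphisms.
\end{theorem}
\begin{proof}
They have a classifying groupoid by Proposition \ref{atlas}. They are closed under local homeomorphisms because these maps are exponentiable and exponentiable maps compose.

Let $M$ be any class with both properties, let $A\in M(X)$, and work in $Sh(X)$. We show that $A$ is covered by opens $V\ll\top$. Applying this to the open sublocales of $A$, which also belong to $M$, shows that $A$ is locally compact.

Let $E\to A$ be the local homeomorphism given by the free abelian group on the subobject classifier of $Sh(A)$. For each open $W$ of $A$ it has a section $\epsilon_W=[W]-[\top]$. Since a set embeds in the free abelian group on it, $\epsilon_W$ vanishes exactly on $W$. By hypothesis $E$ belongs to $M$, so by (P2) the automorphisms of the locale $E$ are classified by a locale $Z$. The image of the zero section is open in $E$, so
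\[ D=\{(\theta,a)\in Z\times A\mid\theta(0_a)\text{ lies in the zero section}\} \]
is open. It contains $\{Id\}\times A$. Hence $A$ is covered by the opens $V$ for which $H\times V\leq D$ for some open $H\ni Id$. We claim that every such $V$ is way below $\top$.

Let $I$ be an ideal of $\Op A$ with join $\top$. Form a locale $T$ by gluing a closed point $\infty$ to the discrete locale $I$, with basic neighbourhoods
\[ T_W=\{\infty\}\cup\{W'\in I\mid W'\geq W\},\qquad W\in I. \]
The opens $I\times A$ and $T_W\times W$ cover $T\times A$. Define a map $T\times A\to E$ over $A$ by using $\epsilon_{W'}$ on $\{W'\}\times A$, and the zero section on each $T_W\times W$. These agree on overlaps, since $\epsilon_{W'}$ vanishes on $W$ when $W'\geq W$. Translation by this map is an automorphism of $T\times E$ over $T$. It is classified by a map $z:T\to Z$ with $z(\infty)=Id$. The open $z^{-1}H$ contains $\infty$, and so contains some $W\in I$. Then $\epsilon_W$ vanishes on $V$, that is, $V\leq W$. This proves the claim.
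\end{proof}

In particular, the class of all locales has no classifying groupoid. The closure hypothesis in Theorem \ref{largest} cannot be dropped:

\begin{example}
Let $A$ be the complement of $\{1\}$ in $\Si_2$. Its restriction to the edge $\{0,2\}$ is the identity homotopy on the point, which does not factor through the empty locale. So $A$ is not locally compact over $\Si_2$, by Theorem \ref{LK}.

A map $T\to\Si_2$ is a pair of opens $U\leq V$, and it pulls $A$ back to the complement of $V\setminus U$. Two pairs $(U,V)$ and $(U',V')$ give the same sublocale exactly when
\[ V\leq U\vee V',\qquad V\wedge U'\leq U,\qquad V'\leq U'\vee V,\qquad V'\wedge U\leq U'. \]
These inequalities define a sublocale $G_1$ of $\Si_2\times\Si_2$. By (P3), the class of locales that become pullbacks of $A$ after change of base along an effective descent morphism has a classifying groupoid.
\end{example}

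\end{document}
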